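# Global strong solutions for a fluid–structure system without bending stiffness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the two-dimensional incompressible Navier–Stokes equations in a periodic channel whose upper wall is a viscoelastic string, that is, a damped beam with no bending stiffness. For data of arbitrary size, with a positive initial height in $H^2$, we prove that the wall does not reach the bottom in finite time and that there is a unique global strong solution. This removes the bending term from the theorem of Grandmont and Hillairet.

## 1. Introduction

### 1.1. Setting of the problem

Let $\mathbb T=\mathbb R/L\mathbb Z$. The fluid occupies $\Omega_h=\{(x,y):x\in\mathbb T,\ 0<y<h(t,x)\}$. Its velocity $u$, its pressure $p$ and the height $h$ satisfy

$$
\begin{aligned}
&u_t+(u\cdot\nabla)u-\operatorname{div}\sigma(u,p)=P(t)e_1,\qquad \operatorname{div}u=0 &&\text{in }\Omega_h,\\
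&u(t,x,0)=0,\qquad u(t,x,h(t,x))=h_t(t,x)e_2,\\
&h_{tt}-\beta h_{xx}-\gamma h_{txx}+\kappa(h-1)=\phi+b &&\text{on }\mathbb T,\\
&(u,h,h_t)|_{t=0}=(u_0,h_0,h_1).
\end{aligned}\tag{1.1}
$$

Here $\sigma(u,p)=\nu(\nabla u+\nabla u^T)-pI$, and $\phi=-e_2\cdot\sigma(u,p)n|_{y=h}$ with $n=(-h_x,1)$. The constants satisfy $\nu,\gamma>0$ and $\beta,\kappa\ge0$. The flow is driven by a mean pressure gradient $-P(t)e_1$ and a load $b(t,x)$. The wall equation is the generalized string model for arteries [13].

Adding $\alpha h_{xxxx}$, with $\alpha>0$, turns the string into a beam. Casanova [3] proved local existence for a damped beam with arbitrary initial displacement and pressure conditions at the inlet and outlet. He asked whether such solutions are global, which requires ruling out collision. In the periodic setting, Grandmont and Hillairet [7] had proved global existence for $\alpha>0$ and $\gamma>0$, and they left open whether these two assumptions can be dropped.

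For $\gamma=0$ and $\alpha>0$, weak solutions allowing contact were built in [4], and strong solutions up to contact in [14]. Liu [12] recently excluded contact in that case. For $\alpha=0$, the results on strong solutions known to us require a short time or small data [1, 8, 10].

The case $\alpha=0$ has a difficulty of its own. With bending, the energy bounds $h$ in $H^2\subset C^{1,1/2}$, and $C^{1,1/2}$ is the threshold below which rigid bodies can hit a wall [6]. Both [7] and [12] use this bound to prove separation first and regularity afterwards. Without bending, the energy estimate controls only the $H^1$ norm, which allows corners and cusps. Separation and regularity must therefore be proved together.

### 1.2. Main results

A *strong solution* on $[0,T]$ is a solution of (1.1) with $h>0$ and

$$
h\in H^1(0,T;H^2)\cap H^2(0,T;L^2),\qquad \widehat u\in L^2(0,T;H^2)\cap H^1(0,T;L^2),\qquad \widehat p\in L^2(0,T;H^1).
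$$

The hat denotes transport to $\mathbb T\times(0,1)$, so that $\widehat u(t,x,z)=u(t,x,zh(t,x))$.

**Theorem 1.1.** *Let $T>0$, $P\in L^2(0,T)$ and $b\in L^2((0,T)\times\mathbb T)$. Let $h_0\in H^2(\mathbb T)$, $h_1\in H^1(\mathbb T)$ and $u_0\in H^1(\Omega_{h_0})$ satisfy*

$$
\min h_0>0,\qquad \operatorname{div}u_0=0,\qquad u_0(x,0)=0,\qquad u_0(x,h_0(x))=h_1(x)e_2 .
$$

*Then (1.1) has a unique strong solution on $[0,T]$, and*

$$
\sup_{0\le t\le T}\big(\|1/h\|_{L^\infty}+\|h\|_{H^2}+\|h_t\|_{H^1}+\|u\|_{H^1}\big)\le C .\tag{1.2}
$$

*The constant $C$ depends only on $T$, $L$, the coefficients, $\min h_0$ and the norms of the data.*

Together with [7] and [12], this gives global strong solutions of the unforced periodic problem with $\kappa=0$ whenever $\alpha+\gamma>0$. We do not treat the case $\alpha=\gamma=0$, or the inlet and outlet conditions of [3].

Section 2 reduces (1.1) to a steady linear system at each time and describes the method. Section 3 estimates that system with explicit dependence on the geometry. Section 4 proves Theorem 1.1. The appendix contains the Stokes regularity lemma and the local existence theory.

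## 2. Plan of the paper

### 2.1. Equivalent system at a fixed time

Fix a time. Write $\Omega=\Omega_h$, let $\Gamma$ be the graph of $h$, and denote $x$-derivatives of functions on $\mathbb T$ by primes. Norms without an index are $L^2$ norms. Set

$$
\psi(x,y)=-\int_0^y u_1(x,s)\,ds,\qquad q(x)=\psi(x,h(x)),\qquad \omega=\Delta\psi .
$$

Then $u=\nabla^\perp\psi=(-\psi_y,\psi_x)$ and $q'=h_t$. Differentiating $u_1(x,h(x))=0$ gives $\partial_yu_2=h'\partial_yu_1$ on $\Gamma$. Hence

$$
\phi=p-\nu\, n\cdot\nabla u_2=p+\nu h'\omega\qquad\text{on }\Gamma. \tag{2.1}
$$

System (1.1) becomes

$$
\begin{aligned}
&-\nu\Delta u+\nabla p=f,\qquad \operatorname{div}u=0,\qquad u|_{y=0}=0,\qquad u|_\Gamma=q'e_2,\\
&-\gamma q'''=\phi+g,
\end{aligned}\tag{2.2}
$$

where

$$
f=Pe_1-u_t-(u\cdot\nabla)u,\qquad g=b-h_{tt}+\beta h''-\kappa(h-1). \tag{2.3}
$$

Define

$$
D=\|\nabla u\|^2+\|q''\|^2,\qquad A^2=\|f\|^2+\|g\|^2,\qquad E=\int_{\mathbb T}\Big(h''^2+\frac1h\Big).
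$$

For $I\subset\mathbb T$, let $\Omega(I)$ be the part of $\Omega$ above $I$. We write $D(I)$ and $A(I)$ when the integrals are restricted to $\Omega(I)$ and $I$. For a disc $\mathcal B$, we define $D(\mathcal B)$ and $A(\mathcal B)$ using $\Omega\cap\mathcal B$ and the projection of $\Gamma\cap\mathcal B$ on $\mathbb T$. Put $I(x,r)=(x-r,x+r)$. Integration along vertical segments gives

$$
\int_I\Big(\frac{q^2}{h^3}+\frac{q'^2}{h}\Big)\le D(I). \tag{2.4}
$$

Suppose that $\Psi\in H^2(\Omega)$ has $\nabla\Psi=0$ on the bottom and $\nabla\Psi=(Q',0)$ on $\Gamma$. Green's formula and (2.1) give

$$
\int_{\mathbb T}\phi\,Q'=\int_\Omega f\cdot\nabla^\perp\Psi-\nu\int_\Omega\omega\,\Delta\Psi. \tag{2.5}
$$

We shall also use

$$
\int_\Omega(v_xw_y-v_yw_x)=0\qquad\text{for }v\in H^1(\Omega),\ w\in H^1_0(\Omega). \tag{2.6}
$$

As in [7], let $\chi(z)=3z^2-2z^3$ and take $\Psi=Q(x)\chi(y/h)$ with $Q\in H^2(\mathbb T)$. Then

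$$
\int_0^h\psi_{yy}\Psi_{yy}\,dy=\frac{12\,qQ}{h^3},\qquad
|\Psi_{xx}|\le C\mathcal R(Q),\qquad \mathcal R(Q):=|Q''|+\frac{|Q'h'|}{h}+|Q|\Big(\frac{|h''|}{h}+\frac{h'^2}{h^2}\Big). \tag{2.7}
$$

Since $\psi_y$ and $\Psi_y$ belong to $H^1_0$, two applications of (2.6) give $\int\psi_{xx}\Psi_{yy}=\int\psi_{yy}\Psi_{xx}$. Therefore

$$
\mathfrak a(q,Q):=\int_{\mathbb T}\Big(\gamma q''Q''+12\nu\frac{qQ}{h^3}\Big)=\int_{\mathbb T} gQ'+\int_\Omega f\cdot\nabla^\perp\Psi-\nu\int_\Omega(\omega+\psi_{yy})\Psi_{xx}. \tag{2.8}
$$

### 2.2. Reduced model and ideas of the proof

This subsection is only a guide. If the right side of (2.8) is neglected, the choice $Q=h'$ shows that

$$
\mathcal H=\int_{\mathbb T}\Big(\frac\gamma2h''^2+\frac{6\nu}h\Big)
$$

is conserved. This functional comes from [7] and is related to the thin-film entropy of [2]. It is comparable to $E$, and $\min h\ge cE^{-4}$. In [7] the remainder is controlled by bending. Without bending, estimating its leading part by the dissipation gives $E^{3/2}D^{1/2}$, which does not prevent blow-up.

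Two observations reduce the growth to $E\log E$. First, solutions of $Z''''+VZ=0$ satisfy a bound on $Z''$ that is independent of $V\ge0$. This gives a pointwise bound on $h_{tx}$ where the gap is thin. Second, that bound shows that short pieces of the wall move almost by vertical translation. The worst remainder is then a time derivative, up to an acceptable error.

## 3. Linear system

In this section $(u,p,q)\in H^2\times H^1\times H^3$ solves (2.2), and

$$
\|h\|_{H^1}\le C_0,\qquad E\le N .
$$

The constants in $\lesssim$, $\sim$ and $O(\cdot)$ depend only on $L,\nu,\gamma,C_0$, and $N$ is large in terms of these. We set

$$
K=D^{1/2}+N^{-2/3}A,\qquad B=N^{1/3}K .
$$

A point $x$ is *thin* if $h(x)\le4/N$.

### 3.1. Geometry of the domain

The first inequality below is classical [11]. Similar bounds on the slope and on the minimum appear in [7, 12], and the length $h^{2/3}$ is used in [12].

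**Lemma 3.1.** *We have*

$$
\int_{\mathbb T}\frac{h'^4}{h^2}\le9N,\qquad |h'|^3\lesssim Nh,\qquad |h'|\lesssim N^{1/4},\qquad h\gtrsim N^{-4}. \tag{3.1}
$$

*For a small constant $c_1$, the function $\ell=c_1(h^2/N)^{1/3}$ is $\frac1{100}$-Lipschitz and satisfies $\ell\lesssim Nh$. On $I=I(x,\ell(x))$, every $Q\in H^2(I)$ satisfies*

$$
\sup_I\big(\ell Q^2+\ell^3Q'^2\big)\lesssim h(x)^3\int_I\Big(Q''^2+\frac{Q^2}{h^3}\Big). \tag{3.2}
$$

*Finally, if $h(x)\le2\eta\le 2/N$, then*

$$
|h'(x)|^3\lesssim\eta\int_{I(x,\eta^{3/4})}\Big(h''^2+\frac1h\Big). \tag{3.3}
$$

*Proof.* The first bound follows from $\int h'^4/h^2=3\int h'^2h''/h$. For the second, take $r=2h(x)/|h'(x)|$ in the Taylor inequality $0\le h(x)-r|h'(x)|+N^{1/2}r^{3/2}$. The third follows from $\|h'\|_\infty^2\le2\|h'\|\|h''\|$.

The second bound gives the Lipschitz property of $\ell$, so $h\sim h(x)$ on $I$. Integrating $1/h$ over $I$ gives $\ell\lesssim Nh$. This is equivalent to $h\gtrsim N^{-4}$, and also to $\ell^4\lesssim h^3$. The scaled Sobolev inequality now gives (3.2).

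For (3.3), put $s=|h'(x)|$. If $s\ge4\eta^{1/4}$, use the Taylor inequality with $r=4\eta/s$ and the local norm of $h''$. Otherwise it suffices to bound the integral from below by $c\eta^{-1/4}$. Either the integral of $h''^2$ is at least $\eta^{-1/4}$, or $h\le7\eta$ on the whole interval. Both cases give the bound. ∎

### 3.2. Regularity results

The slope of $\Gamma$ may be large, so we work on discs in which $\Gamma$ is almost straight. Set

$$
M=(1+h'^2)^{1/2},\qquad \rho=c_2\min(h,M/N).
$$

By Lemma 3.1 and the bound $|h'(x)-h'(x_0)|^2\le N|x-x_0|$, we can fix $c_2\le1/8$ so that $8\rho\le\ell$ and

$$
|h'-h'(x_0)|\le M(x_0)/100\qquad\text{on }I(x_0,8\rho(x_0)).
$$

In particular $\rho\sim\rho(x_0)$ on this interval. Moreover $\rho\sim h$ at thin points, and $\rho\sim M/N$ where $h\ge1/N$.

**Lemma 3.2.** *Let $\mathcal B_r$ be the disc with centre $(x_0,h(x_0))$ and radius $r\le\rho(x_0)$. Then*

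$$
\|\nabla^2u\|_{L^2(\Omega\cap\mathcal B_r)}+\|\nabla p\|_{L^2(\Omega\cap\mathcal B_r)}\lesssim r^{-1}D(\mathcal B_{4r})^{1/2}+A(\mathcal B_{4r}). \tag{3.4}
$$

*If $x_0$ is thin and $J$ is the projection of $\Gamma\cap\mathcal B_r$, then*

$$
\sup_J|q''|+r^{1/2}\|q'''\|_{L^2(J)}\lesssim r^{-1/2}\|q''\|_{L^2(J)}+D(\mathcal B_{4r})^{1/2}+r^{1/2}A(\mathcal B_{4r}). \tag{3.5}
$$

*Proof.* Put $M_0=M(x_0)$ and $k=D(\mathcal B_{4r})^{1/2}+rA(\mathcal B_{4r})$. Dilate by $1/r$, multiplying the pressure by $r$ and the force by $r^2$. The set $\Gamma\cap\mathcal B_{4r}$ becomes a single arc with almost constant direction. The integral of its squared curvature is $O(rNM_0^{-5})=O(1)$. After a rotation, it is therefore a graph bounded in $H^2$.

Parametrize the arc by $\tau=M_0(x-x_0)/r$. The derivative of arclength with respect to $\tau$ is $M/M_0$, which is close to $1$ and bounded in $H^1$. The boundary velocity $v(\tau)=q'(x)$ satisfies

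$$
-\gamma v_{\tau\tau}=\frac r{M_0}\cdot\frac{r\phi}{M_0}+\Big(\frac r{M_0}\Big)^2g .
$$

Since $r/M_0\le1$, both $v_\tau$ and the last term are $O(k)$ in $L^2(d\tau)$.

The measure $(r\phi/M_0)\,d\tau$ is a component of the dilated traction times arclength. Adding a constant to the pressure adds a constant to $r\phi/M_0$. By Nečas' inequality and Green's formula, $r\phi/M_0$ is thus $O(k)$ in $H^{-1/2}_{\rm loc}$, modulo a constant. The resulting constant in $v_{\tau\tau}$ is $O(k)$, as one sees by testing with a bump function. Hence $v_\tau=O(k)$ in $H^{1/2}$ on the arc corresponding to $\mathcal B_{2r}$. Lemma 5.1 gives (3.4).

At a thin point, $|J|\sim r$. The trace theorem, (3.4) and the string equation give

$$
\inf_{c\in\mathbb R}\|q'''-c\|_{L^2(J)}\lesssim r^{-1/2}k+A(\mathcal B_{4r}).
$$

Thus $q''$ differs from an affine function by $O(k+r^{1/2}A(\mathcal B_{4r}))$ on $J$. Estimating that affine function by its $L^2$ norm proves (3.5). ∎

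For $\mathbf x\in\overline\Omega$, define the 1-Lipschitz function

$$
\varrho(\mathbf x)=\min\Big\{N^{-2/3},\ \inf_{x}\big(\rho(x)+|\mathbf x-(x,h(x))|\big)\Big\}.
$$

Since $\rho\lesssim N^{-3/4}$, we have

$$
\varrho(x,y)\gtrsim\rho(x)+\min\big\{N^{-2/3},\operatorname{dist}((x,y),\Gamma)\big\}\gtrsim N^{-4}. \tag{3.6}
$$

Let $\overline u$ be the extension of $u$ by $q'e_2$ to a fixed strip containing $\Omega$. Then $\|\overline u\|_{H^1}+\|q'\|_\infty\lesssim D^{1/2}$.

**Proposition 3.3.** *We have*

$$
\|\varrho\nabla p\|^2+\int_\Gamma\varrho|\nabla u|^2\,ds\lesssim K^2, \tag{3.7}
$$

$$
\int_\Gamma|q'||\nabla u|^2\,ds\lesssim\|q'/\rho\|_\infty D+DA, \tag{3.8}
$$

$$
\|(u\cdot\nabla)u\|^2\lesssim N^{4/3}D^2+\|u\|_{L^4}^2D^{1/2}A. \tag{3.9}
$$

*Proof.* Cover $\overline\Omega$ by discs $\mathcal B^i$ with centres $\mathbf x_i\in\overline\Omega$ and radii $\varrho_i/40$, where $\varrho_i=\varrho(\mathbf x_i)$. Choose them so that the concentric discs of radii $\varrho_i/2$ have bounded overlap, and let $D_i,A_i$ refer to these larger discs.

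If $\operatorname{dist}(\mathbf x_i,\Gamma)\le\varrho_i/20$, apply (3.4) at a nearest point of $\Gamma$, with $r=\varrho_i/10$. Otherwise use the classical Stokes estimate in the interior or near a flat wall. In both cases $\nabla^2u$ and $\nabla p$ are $O(\varrho_i^{-1}D_i^{1/2}+A_i)$ in $L^2$, on a uniformly Lipschitz domain of size $\varrho_i$ containing $\Omega\cap\mathcal B^i$. The trace and Ladyzhenskaya inequalities give

$$
\|\nabla u\|^2_{L^2(\Gamma\cap\mathcal B^i)}+\|\nabla u\|^2_{L^4(\Omega\cap\mathcal B^i)}\lesssim\varrho_i^{-1}D_i+D_i^{1/2}A_i .
$$

Summation proves (3.7) and (3.8). For (3.9), use also

$$
\varrho_i^{-1}\|u\|^2_{L^4(\Omega\cap\mathcal B^i)}\lesssim\varrho_i^{-1/3}\|\overline u\|^2_{L^{12}}\lesssim N^{4/3}D .\qquad∎
$$

### 3.3. A pointwise bound in the thin region

The next lemma is an analogue of the mesh-independent bound in the maximum norm for the $L^2$ projection onto piecewise linear functions [5].

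**Lemma 3.4.** *Let $V\ge0$ be continuous, and let $Z\in C^4([-r,r])$ solve $Z''''+VZ=0$. Then*

$$
|Z''(0)|\le\frac5r\int_{-r}^r|Z''| .
$$

*Proof.* We may assume $|Z''(0)|=1$. Call a point *admissible* if, after possibly changing the sign of $Z$, one has $Z''\ge1$ there and either

$$
\text{(a) } Z\ge0\text{ and } Z'\ge0,\qquad\text{or}\qquad\text{(b) } Z<0\text{ and } Z'''\ge0 .
$$

After a possible reflection, $0$ is admissible.

Move to the right from an admissible point. In case (b), $Z''$ is convex and nondecreasing until $Z$ vanishes, and at that point (a) holds. Case (a) persists while $Z''\ge1$. So if $Z''$ drops below $1$, it starts to do so at a point $x_1$ of type (a), with $Z''(x_1)=1$.

Let $x_2$ be the next point where $Z''=-1$, or $x_2=r$ if there is none. We claim that $Z>0$ on $(x_1,x_2]$. This is true near $x_1$. If $x$ were the first zero, $Z''$ would be concave on $[x_1,x]$, and then

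$$
Z(x)\ge\int_{x_1}^x(x-s)\Big(1-2\frac{s-x_1}{x-x_1}\Big)ds=\frac{(x-x_1)^2}6>0 .
$$

This proves the claim. Hence $Z''$ is concave on $[x_1,x_2]$. If $x_2<r$, then $x_2$ is of type (b) for $-Z$, and we repeat the argument. There are finitely many repetitions because $Z'''$ is bounded.

On each interval $[x_1,x_2]$, concavity gives $1\le2Z''(x_1+s)-Z''(x_1+2s)$. Integrating over $0<s<(x_2-x_1)/2$ yields $x_2-x_1\le5\int_{x_1}^{x_2}|Z''|$. On the rest of $[0,r]$ we have $|Z''|\ge1$. ∎

**Lemma 3.5.** *Let $x_0$ be thin, $r\lesssim N^{-2/3}$ and $Q\in H^2_0(I(x_0,r))$. Then*

$$
|\mathfrak a(q,Q)|\lesssim\varepsilon(r)\,r^{1/2}B\,\mathfrak a(Q,Q)^{1/2},\qquad \varepsilon(r)=\Big(\frac{h(x_0)}r\Big)^{1/2}+(N^{2/3}r)^{1/4}.
$$

*Proof.* Normalize $\mathfrak a(Q,Q)=1$. Then $Q'^2\lesssim r$ and $Q^2\lesssim r^3$. By (3.2), also $Q^2\lesssim N^{1/3}h^{7/3}$. Combining the last two bounds with exponents $4/7$ and $3/7$ gives

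$$
Q^2/h\lesssim N^{1/7}r^{12/7}.
$$

On $I(x_0,r)$, Lemma 3.1 gives $h\lesssim h(x_0)+N^{1/2}r^{3/2}$ and $\int h'^2/h\lesssim(Nr)^{1/2}$. For $\Psi=Q\chi(y/h)$, it follows that

$$
\|\Psi_{xx}\|^2\lesssim\int h\,\mathcal R(Q)^2\lesssim h(x_0)+N^{1/2}r^{3/2}+N^{8/7}r^{12/7}\lesssim\varepsilon(r)^2rN^{2/3}.
$$

Next, $\int Q^2/h\le(\int Q^2/h^3)^{1/3}(\int Q^2)^{2/3}\lesssim r^{8/3}$. Thus

$$
\|Q'\|^2+\|\nabla\Psi\|^2\lesssim r^2+r^{8/3}+N^{1/2}r^{7/2}\lesssim r^2 .
$$

Insert these bounds in (2.8), and note that $rA\le(N^{2/3}r)^{1/2}r^{1/2}B$. ∎

**Proposition 3.6.** *At every thin point $x_0$,*

$$
|q''(x_0)|\lesssim B,\qquad \int_{I(x_0,r)}q''^2\lesssim rB^2\quad\text{for }h(x_0)\le r\le L/2. \tag{3.10}
$$

*Moreover $|q'|\lesssim NhB$ on all of $\mathbb T$.*

*Proof. Step 1: proof of (3.10).* The integral bound is immediate for $r\gtrsim N^{-2/3}$. For smaller $r$ we use a Campanato iteration. Let $r_k=2^{-k}N^{-2/3}$ and $I_k=I(x_0,r_k)$. For each $k$ with $r_k\ge h(x_0)$, solve

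$$
\gamma Z_k''''+12\nu h^{-3}Z_k=0\quad\text{in }I_k,\qquad q-Z_k\in H^2_0(I_k).
$$

Lemma 3.5 with $Q=q-Z_k$ gives $\|q''-Z_k''\|_{L^2(I_k)}\lesssim\varepsilon(r_k)r_k^{1/2}B$. Applying Lemma 3.4 to $Z_0$ and to $Z_k-Z_{k-1}$, we obtain

$$
\sup_{I_1}|Z_0''|\lesssim B,\qquad \sup_{I_{k+1}}|Z_k''-Z_{k-1}''|\lesssim\varepsilon(r_k)B .
$$

The sum of $\varepsilon(r_k)$ over these indices is $O(1)$. Hence $|Z_k''|\lesssim B$ on $I_{k+1}$, and the integral bound follows. Estimate (3.5) with $r=\rho(x_0)$ then gives the pointwise bound.

*Step 2: the bound on $q'$.* By (2.4) and (3.2), $q'^2\lesssim NhD$ everywhere. This suffices where $Nh\ge N^{-2/3}$.

Any other point $x_0$ is thin. Choose $r\sim Nh(x_0)$ with $r\ge2\ell(x_0)+h(x_0)$. Let $0\le\zeta\le1$ be a standard cutoff in $I(x_0,r)$, equal to $1$ on $I(x_0,r/2)$. Put $Y=\int\zeta q^2/h^3$. By (3.2) and (3.10),

$$
r^{-3}q(x_0)^2+r^{-1}q'(x_0)^2\lesssim Y+rB^2 .
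$$

Taylor's formula now shows that $Q=\zeta q$ satisfies $\mathfrak a(Q,Q)\lesssim Y+rB^2$. Therefore

$$
12\nu Y=\mathfrak a(q,Q)-\gamma\int q''Q''\lesssim r^{1/2}B\,(Y+rB^2)^{1/2}.
$$

It follows that $Y\lesssim rB^2$, and so $|q'(x_0)|\lesssim rB$. ∎

### 3.4. Comparison with the lubrication flow

Set

$$
\psi^a=q\,\chi(y/h),\qquad \widetilde\psi=\psi-\psi^a,\qquad \widetilde\omega=\omega-\psi^a_{yy},\qquad \widetilde p=p-\nu\psi^a_{xy}.
$$

Both $\widetilde\psi$ and $\nabla\widetilde\psi$ vanish on $\partial\Omega$.

**Proposition 3.7.** *We have*

$$
\int_{\{h\le4/N\}}\Big(\mathcal R(q)^2+\frac1h\int_0^h|\nabla^2\widetilde\psi|^2dy\Big)dx\lesssim NK^2, \tag{3.11}
$$

$$
\int_{\{h\le2/N\}}h\int_0^h\big(\widetilde\omega_y^2+\widetilde p_y^{\,2}\big)\,dy\,dx\lesssim NK^2. \tag{3.12}
$$

*Proof. Step 1: proof of (3.11).* Let $x_0$ be thin and $I=I(x_0,\ell(x_0))$. Put $h_*=h(x_0)$ and $s=h_*/\ell(x_0)$, so that $s^3\sim Nh_*\lesssim1$. On $I$, Lemma 3.1 and (2.4) give

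$$
|h'|\lesssim s,\qquad q^2\lesssim sh_*^2D(I),\qquad q'^2\lesssim s^3D(I). \tag{3.13}
$$

Consequently

$$
\int_I\mathcal R(q)^2\lesssim(1+sN+s^4/h_*)D(I)\lesssim ND(I).
$$

With (2.4), this also gives $\|\nabla^2\widetilde\psi\|^2_{L^2(\Omega(I))}\lesssim D(I)$.

Let $\zeta(x)$ be a standard cutoff in $I$, equal to $1$ on its middle half. Use $\Psi=\zeta^4\widetilde\psi$ in (2.5). Since $\psi^a$ is cubic in $y$, we have $\int\psi^a_{yy}\Psi_{yy}=0$. By (2.6),

$$
\nu\int\nabla^2\widetilde\psi:\nabla^2\Psi=\int f\cdot\nabla^\perp\Psi-\nu\int\psi^a_{xx}(\Delta\Psi+\Psi_{yy}).
$$

Write $Y_j=\|\zeta^j\nabla^2\widetilde\psi\|_{L^2(\Omega(I))}$. The vertical Poincaré inequality gives $\|\nabla^2\Psi\|\lesssim Y_2$, and then

$$
Y_2\lesssim sY_1+s^2Y_0+(h_*ND(I))^{1/2}+h_*A(I).
$$

We have $Y_1^2\le Y_0Y_2$ and $s^4\lesssim Nh_*$. Hence $h_*^{-1}Y_2^2\lesssim ND(I)+N^{-1}A(I)^2$. A covering with bounded overlap proves (3.11).

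*Step 2: proof of (3.12).* The field $\nabla^\perp\psi^a$ need not belong to $H^2$, so we freeze the slope in it. Suppose $h_*=h(x_0)\le2/N$. Let $J=I(x_0,ch_*)$, with $c$ so small that the doubled interval $2J$ consists of thin points and lies in the interval of (3.5) for $r=\rho(x_0)$. With $m=h'(x_0)$ and $z=y/h$, define

$$
u^a=\Big(-\frac qh\chi'(z),\ q'\chi(z)-\frac{qm}hz\chi'(z)\Big),\qquad p^a=\nu\partial_yu_2^a+12\nu\int_{x_0}^x\frac q{h^3}.
$$

Then $u^a=\nabla^\perp\psi^a+\varpi e_2$, where $\varpi=q(h'-m)z\chi'(z)/h$. The field $v=u-u^a$ is in $H^2$, vanishes on both walls, and solves

$$
-\nu\Delta v+\nabla(p-p^a)=f+\nu\big(\partial_x^2u_1^a-\partial_{xy}u_2^a,\ \partial_x^2u_2^a\big),\qquad \operatorname{div}v=-\varpi_y .
$$

Differentiation and (3.13) give, on $\Omega(2J)$,

$$
h|\partial_x^2u^a|+h|\partial_{xy}u_2^a|+|\nabla\varpi|+h|\nabla\varpi_y|\lesssim\mathcal S:=\mathcal R(q)+h|q'''|+D^{1/2}\Big(|h''|+\frac{|h'-m|}h\Big).
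$$

After dilation by $1/h_*$, the upper wall is bounded in $H^2$, because $h_*N\le2$. Apply Lemma 5.1 to $(v,p-p^a)$. Since

$$
\widetilde\omega=\operatorname{curl}v+\partial_xu_2^a,\qquad \widetilde p_y=(p-p^a)_y+\nu\varpi_{yy},
$$

we obtain

$$
h_*\int_{\Omega(J)}(\widetilde\omega_y^2+\widetilde p_y^{\,2})\lesssim\int_{\Omega(2J)}\Big(\frac{|\nabla^2\widetilde\psi|^2}{h_*}+h_*|f|^2\Big)+\int_{2J}\mathcal S^2 .
$$

Sum over a covering by such intervals, chosen so that the discs $\mathcal B_{4r}$ of (3.5) have bounded overlap. The right side is controlled by (3.11), by (3.5) for $hq'''$, and by $\|(h'-m)/h\|_{L^2(2J)}\lesssim\|h''\|_{L^2(2J)}$. ∎

### 3.5. The fluid force tested with $h''$

Fix a smooth nonincreasing function $\theta$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put

$$
\delta_0=N^{-1/3},\qquad\delta(h)=\int_0^h\theta(a/\delta_0)\,da,\qquad \mathcal X(h,y)=\chi\Big(\Big[1-\frac{h-y}{\delta(h)}\Big]_+\Big).
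$$

Thus $\delta\sim\min(h,\delta_0)$, and $\mathcal X=\chi(y/h)$ when $h\le\delta_0$. The derivatives of $\mathcal X$ of order $j\le2$ are $O(\delta^{-j})$ and are supported in $h-\delta\le y\le h$. Its first derivatives vanish at $y=0$ and at $y=h$. Define

$$
w=\big(1-\theta(h/\delta_0)\big)\,h'^2\,\partial_h\mathcal X(h,y),\qquad
G(a,m)=\theta(Na)\Big(1-\theta\Big(\frac{m^2}{Na}\Big)\Big)\frac{m^3}{a^3}.
$$

For $F$ defined on $\mathbb T$, write $\langle F\rangle=\int\theta(Nh)F\,dx$.

**Proposition 3.8.** *There are constants $c_3,c_4$, depending only on $\nu$, such that*

$$
-\int\phi h''=6\nu\int\frac{q'}{h^2}+c_3\Big\langle\frac{q'h'^2}{h^2}\Big\rangle+c_4\int q\,G(h,h')-\int_\Omega f_2w+O(NK). \tag{3.14}
$$

*Moreover,*

$$
\Big\langle\frac{|q''h'|}h\Big\rangle+\int_{\{1\le Nh\le2\}}\Big(\frac{|q'|h'^2}{h^2}+\frac{|q||h'|^3}{h^3}\Big)\lesssim NK. \tag{3.15}
$$

*Proof. Step 1: proof of (3.15).* The second integral is bounded by (2.4), (3.1) and the Cauchy–Schwarz inequality. By (3.10), the $L^4$ norm of $q''$ on the thin set is $O(B^{1/2}D^{1/4})=O(N^{1/6}K)$. Also

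$$
\int|h'/h|^{4/3}\le\Big(\int h'^4/h^2\Big)^{1/3}\Big(\int1/h\Big)^{2/3}\lesssim N .
$$

The first term is therefore $O(N^{11/12}K)$.

*Step 2: an identity.* Let $X=\mathcal X(h(x),y)$ and $\overline p=\int_0^hpX_y\,dy$. Then

$$
\phi-\overline p=\int_0^hXp_y\,dy+\nu h'\omega|_\Gamma. \tag{3.16}
$$

The field $W=h'\nabla^\perp X$ belongs to $H^1_0(\Omega)$, and $\operatorname{div}W=-h''X_y$. Testing the Stokes equation with $W$ and using (2.6), we find

$$
-\int\phi h''=\nu\int_\Omega\psi_{yy}h'X_{yy}-\int_\Omega f\cdot W+\int_{\mathbb T}\mathcal J,
$$

where

$$
\mathcal J=-(\phi-\overline p)h''+\nu\int_0^h\big(\omega\,(h'X_x)_x+\psi_{xy}(h'X_y)_x\big)\,dy .
$$

Where $h\le\delta_0$, the first term has density $12\nu qh'/h^3$ by (2.7). Where $h>\delta_0$, both densities have $L^1$ norm $O(\delta_0^{-3/2}D^{1/2})$. So the first term equals $6\nu\int q'/h^2+O(NK)$.

For the second term,

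$$
\|W-we_2\|^2\lesssim\int\frac{h'^2}\delta+\int_{\{h\le2\delta_0\}}\frac{h'^4}h\lesssim N^{2/3}.
$$

Hence $\int f\cdot W=\int f_2w+O(NK)$.

It remains to treat $\mathcal J$. We shall use

$$
\int_0^h\big(|(h'X_x)_x|^2+|(h'X_y)_x|^2\big)\,dy\lesssim\frac{M^2}\delta\Big(h''^2+\frac{h'^4}{\delta^2}\Big). \tag{3.17}
$$

*Step 3: the region $h\ge1/N$.* Here the right side of (3.17) has integral $O(N^2)$. For $h\le\delta_0$, this follows from $M^2/h\lesssim N$. For $h\ge\delta_0$, it follows from $M^4\lesssim N$ and $\|h'\|\lesssim1$. The volume terms of $\mathcal J$ thus contribute $O(NK)$.

Since $\varrho\gtrsim M/N$ in this region, (3.7) gives

$$
\int_{\{h\ge1/N\}}h'^2\,\omega|_\Gamma^2\,dx\lesssim N\int_\Gamma\varrho\,\omega^2\,ds\lesssim NK^2 .
$$

By Taylor's formula, the distance $d$ from $(x,h(x)-s)$ to $\Gamma$ satisfies $s\le2Md+N^{1/2}d^{3/2}$. Hence (3.6) yields

$$
\int_{h-\delta}^h\frac{dy}{\varrho^2}\lesssim\delta_0N^{4/3}+\int_0^\infty\Big(\frac MN+\frac sM\Big)^{-2}ds+\int_0^\infty\Big(\frac1N+\Big(\frac{s^2}N\Big)^{1/3}\Big)^{-2}ds\lesssim N .
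$$

By (3.7) and (3.16), the $L^2$ norm of $\phi-\overline p$ on this region is $O(N^{1/2}K)$. We conclude that $\int_{\{h\ge1/N\}}|\mathcal J|\lesssim NK$.

*Step 4: the region $h\le2/N$.* In $\mathcal J$ and in (3.16), replace $(\psi,\omega,p)$ by $(\psi^a,\psi^a_{yy},\nu\psi^a_{xy})$. The error is $O(NK)$ in $L^1$. This follows from Proposition 3.7, from (3.17), and from

$$
\widetilde\omega=\Delta\widetilde\psi+\psi^a_{xx},\qquad \widetilde\omega|_\Gamma^2\lesssim\int_0^h\Big(\frac{\widetilde\omega^2}h+h\widetilde\omega_y^2\Big)dy .
$$

After the replacement, every integrand is a polynomial in $y/h$. Integrating in $y$ gives a linear combination, with constant coefficients, of

$$
\frac{q'h''}h,\qquad\frac{q'h'^2}{h^2},\qquad\frac{qh'h''}{h^2},\qquad\frac{qh'^3}{h^3}.
$$

Integration by parts and (3.15) give

$$
\Big\langle\frac{q'h''}h\Big\rangle=\Big\langle\frac{q'h'^2}{h^2}\Big\rangle+O(NK),\qquad
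\Big\langle\frac{qh'h''}{h^2}\Big\rangle=-\frac12\Big\langle\frac{q'h'^2}{h^2}\Big\rangle+\Big\langle\frac{qh'^3}{h^3}\Big\rangle+O(NK).
$$

Finally, the integral of $h'^6/h^3$ over $\{h'^2\le2Nh\}$ is $O(N^2)$. By (2.4), $\langle qh'^3/h^3\rangle=\int qG(h,h')+O(NK)$. Since $\int\mathcal J=\langle\mathcal J\rangle+O(NK)$ by Step 3, this proves (3.14). ∎

## 4. Nonlinear coupled system

Let $(u,p,h)$ be the maximal strong solution in $[0,T]$ given by Proposition 5.2. Constants may now depend on the quantities listed in Theorem 1.1. They do not depend on $N$ or on the lifespan. Set

$$
\mathcal D=\nu\|\nabla u\|^2+\gamma\|h_{tx}\|^2\sim D,\qquad \Theta=1+D+P^2+\|b\|^2 .
$$

### 4.1. Estimates

Testing (1.1) with $(u,h_t)$ gives

$$
\frac12\frac d{dt}\big(\|u\|^2+\|h_t\|^2+\beta\|h'\|^2+\kappa\|h-1\|^2\big)+\mathcal D=P\int_\Omega u_1+\int_{\mathbb T}bh_t .
$$

Gronwall's lemma and the identity $h=h_0+\int_0^th_t$ yield

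$$
\sup_t\big(\|u\|+\|h_t\|+\|h\|_{H^1}\big)+\int\Theta\,dt\lesssim1. \tag{4.1}
$$

Ladyzhenskaya's inequality for $\overline u$ then gives $\|u\|_{L^4}^2\lesssim D^{1/2}$. Section 3 applies, with the sources (2.3), at almost every time at which $E\le N$.

**Lemma 4.1.** *On any time interval where $E\le N$,*

$$
\frac{d\mathcal D}{dt}+\frac12A^2\lesssim N^{4/3}(1+D)\Theta .
$$

*Proof.* The transport formula and Green's formula give

$$
\frac12\frac d{dt}\|\nabla u\|^2=-\int_\Omega\Delta u\cdot u_t+\int_{\mathbb T}\Big((n\cdot\nabla)u\cdot(h_{tt}e_2-h_tu_y)+\frac12h_t|\nabla u|^2\Big)\Big|_\Gamma dx .
$$

To justify this, mollify $\widehat u$ and its trace in time, keeping the domain unchanged. Every term passes to the limit in the class of strong solutions, because $h_t$ is bounded.

For a smooth time-independent $\varphi$, we have $\int_\Omega u\cdot\nabla\varphi=\int_{\mathbb T}h_t\varphi|_\Gamma$. Differentiating in time gives $\int_\Omega u_t\cdot\nabla\varphi=\int_{\mathbb T}h_{tt}\varphi|_\Gamma$. By density we may take $\varphi=p(t)$. With (2.1) and (2.2), we obtain

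$$
\frac12\frac{d\mathcal D}{dt}-\int_\Omega f\cdot u_t-\int_{\mathbb T}gh_{tt}\lesssim\int_\Gamma|q'||\nabla u|^2\,ds .
$$

Express $u_t$ and $h_{tt}$ by (2.3). Proposition 3.6 gives $\|q'/\rho\|_\infty\lesssim NB$. By (3.8) and (3.9),

$$
\frac{d\mathcal D}{dt}+A^2\lesssim NBD+DA+N^{4/3}D^2+P^2+\|b\|^2+N .
$$

Since $NB=N^{4/3}D^{1/2}+N^{2/3}A$, Young's inequality concludes the proof. ∎

We now treat the term of (3.14) that the dissipation does not control directly.

**Lemma 4.2.** *On any time interval where $E\le N$, there is an absolutely continuous function $\Phi=O(N^{1/2})$ such that*

$$
\int_{\mathbb T}q\,G(h,h')=-\frac{d\Phi}{dt}+O(NK\log N).
$$

*Proof. Step 1: decomposition.* For $\eta=2^{-i}/N$, $i\ge0$, define $G_\eta$ by replacing the factor $\theta(Na)$ in $G$ with $\theta(a/\eta)-\theta(2a/\eta)$. Then $G=\sum G_\eta$, and only the finitely many levels $\eta\gtrsim N^{-4}$ contribute. The function $G_\eta$ is supported where $\eta/2\le a\le2\eta$ and $m^2\ge N\eta/2$. It satisfies

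$$
|G_\eta|+\eta|\partial_aG_\eta|+|m\,\partial_mG_\eta|\lesssim|m|^3/\eta^3. \tag{4.2}
$$

Fix $\eta$, and put

$$
S=\{x:h\le2\eta,\ h'^2\ge N\eta/2\},\qquad\lambda=\max(1,N^2\eta),\qquad d=\eta^{3/4}\lambda^{1/12}.
$$

Then $\max(\eta^{3/4},N^{1/6}\eta^{5/6})=d\le N^{-2/3}$. By (3.1), $\int_Sh'^4\lesssim N\eta^2$. Together with $\int1/h\le N$, this gives $|S|\lesssim N\eta/\lambda$. Hölder's inequality yields

$$
\eta^{-3}\int_S|h'|^3\lesssim\frac{N\eta}{d^3},\qquad\eta^{-2}\int_Sh'^2\lesssim\frac{N\eta}{d^2}. \tag{4.3}
$$

Partition $\mathbb T$ into intervals $I_j$, independent of time, with lengths between $d$ and $2d$. Let $0\le\zeta_j\le1$ be a standard cutoff in $3I_j$, equal to $1$ on $I_j$. Set

$$
\mu_j=\eta^{-3}\int_{S\cap I_j}|h'|^3,\qquad m_j=\int\frac{\zeta_j}{h^3},\qquad\overline q_j=\frac1{m_j}\int\frac{\zeta_jq}{h^3}.
$$

We have $\mu_j\le8m_j\sup_{S\cap I_j}|h'|^3$. So (4.3) and (3.3) give

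$$
\sum_j\mu_j\lesssim\frac{N\eta}{d^3},\qquad\sum_j\frac{\mu_j}{m_j}\lesssim N\eta. \tag{4.4}
$$

At a given time, only the intervals meeting $S$ contribute to the expressions below. Each of them contains a thin point.

*Step 2: replacement of $q$ by an affine function.* Lemma 3.5 with $Q=\zeta_j$, together with (3.10), gives $m_j|\overline q_j|\lesssim d^{1/2}B(d^{-3}+m_j)^{1/2}$. Therefore

$$
|\overline q_j|\lesssim B\Big(d^2+\frac1{d\,m_j}\Big). \tag{4.5}
$$

Let $v_j$ be the mean of $q'$ on $I_j$. By (3.10), $|q'-v_j|\lesssim dB$ on $3I_j$. For a positive function $k\in C^1$, define

$$
\xi_j[k]=\frac{\int x\,\zeta_jk^{-3}\,dx}{\int\zeta_jk^{-3}\,dx},\qquad\Lambda_j[k]=\int_{I_j}G_\eta(k,k')\,(x-\xi_j[k])\,dx,
$$

where $x$ is a coordinate on $3I_j$. On $I_j$ we have $q=\overline q_j+v_j(x-\xi_j[h])+O(d^2B)$. By (4.2), (4.4) and (4.5),

$$
\int q\,G_\eta(h,h')=\sum_jv_j\Lambda_j[h]+O\Big(\frac{BN\eta}d\Big). \tag{4.6}
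$$

*Step 3: a primitive along vertical translations.* Define

$$
\Phi_\eta(t)=\sum_j\int_0^{2\eta}\Lambda_j[h(t)+a]\,da .
$$

For $a\ge0$, the function $G_\eta$ and its derivatives, evaluated at $(h+a,h')$, vanish outside $S$. Hence

$$
|\Phi_\eta|\lesssim\eta d\sum_j\mu_j\lesssim N\eta^2/d^2\le N\eta^{1/2}.
$$

The functional $\Lambda_j$ is of class $C^1$, and $h$ is absolutely continuous in time with values in $C^1(\mathbb T)$. Write $h_t=v_j+(q'-v_j)$, and denote the differential of $\Lambda_j$ by $\Lambda_j'$. Since $\Lambda_j[h+2\eta]=0$,

$$
\frac{d\Phi_\eta}{dt}=-\sum_jv_j\Lambda_j[h]+\sum_j\int_0^{2\eta}\Lambda_j'[h+a](q'-v_j)\,da. \tag{4.7}
$$

The differential of $\xi_j$ satisfies $|\xi_j'[k]\varphi|\lesssim d\,\|\varphi\|_{L^\infty(3I_j)}/\min k$. Using (4.2) and the bound $|q''|\lesssim B$ on $S$, we get

$$
|\Lambda_j'[h+a](q'-v_j)|\lesssim Bd^2\mu_j\Big(\frac1\eta+\frac1{a+\min h}\Big)+\frac{Bd}{\eta^3}\int_{S\cap I_j}h'^2 .
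$$

Recall that $\min h\gtrsim N^{-4}$. By (4.3) and (4.4), the last sum in (4.7) is $O(BN\eta\,d^{-1}\log N)$.

Finally, put $\Phi=\sum_\eta\Phi_\eta$. The lemma follows from (4.6), (4.7) and

$$
\sum_\eta N\eta^{1/2}\lesssim N^{1/2},\qquad\sum_\eta\frac{BN\eta}d\le BN^{5/6}\sum_\eta\eta^{1/6}\lesssim BN^{2/3}=NK.\qquad∎
$$

**Proposition 4.3.** *If $E\le N$ on $[t_1,t_2]$, then*

$$
\mathcal H(t_2)-\mathcal H(t_1)\lesssim N^{1/2}+N\log N\int_{t_1}^{t_2}K\,dt .
$$

*Proof.* Multiplying the string equation by $-h''$ gives

$$
\frac d{dt}\Big(\frac\gamma2\|h''\|^2-\int h_th''\Big)\le-\int\phi h''+D+N^{1/2}\|b\| .
$$

Here $\int h_th''=O(N^{1/2})$. The last two terms have time integral $O(N^{1/2})$, by (4.1).

We examine the four terms on the right of (3.14). The first is $-\frac d{dt}\int6\nu/h$. For the second, (3.15) gives

$$
\Big\langle\frac{q'h'^2}{h^2}\Big\rangle=-\frac d{dt}\Big\langle\frac{h'^2}h\Big\rangle+O(NK),
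$$

and $\langle h'^2/h\rangle=O(N^{1/2})$ by (3.1). The third is covered by Lemma 4.2. For the fourth, the transport formula gives

$$
-\int_\Omega f_2w=\frac d{dt}\int_\Omega u_2w-\int_\Omega u_2\,(w_t+u\cdot\nabla w).
$$

Using $M^4\lesssim N$, $\|h'\|\lesssim1$ and $\delta_0=N^{-1/3}$, we have

$$
\begin{aligned}
\|w\|^2&\lesssim\int\frac{h'^4}{\delta_0}\lesssim N^{5/6},\\
\|\nabla w\|^2&\lesssim\int\Big(\frac{h'^2h''^2}{\delta_0}+\frac{M^2h'^4}{\delta_0^3}\Big)\lesssim N^2,\\
\|w_t\|^2&\lesssim\int\Big(\frac{h'^2q''^2}{\delta_0}+\frac{h'^4q'^2}{\delta_0^3}\Big)\lesssim N^{3/2}D .
\end{aligned}
$$

Since $\|u\|\lesssim1$ and $\|u\|^2_{L^4}\lesssim D^{1/2}$, the fourth term is the derivative of a quantity $O(N^{1/2})$, plus $O(NK)$. Integration in time completes the proof. ∎

### 4.2. Continuation procedure

*Proof of Theorem 1.1.* Fix $C_1$ such that $E\le C_1\mathcal H$. Let $k_0$ be a large integer, depending on the data, with $2^{k_0}\ge\mathcal H(0)$. Suppose that $\mathcal H$ reaches the value $2^{k_1}$ for some integer $k_1>k_0$.

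Set $t_{k_0}=0$. For $k_0<k\le k_1$, let $t_k$ be the first time at which $\mathcal H=2^k$, and put

$$
\tau_k=\int_{t_{k-1}}^{t_k}\Theta\,dt .
$$

Then $\sum\tau_k\lesssim1$ by (4.1). On $[t_{k-1},t_k]$ the estimates above hold with $N=C_12^k$.

Divide the inequality of Lemma 4.1 by $1+\mathcal D$ and integrate from $0$ to $t_k$. This gives

$$
\int_0^{t_k}\frac{A^2}{1+D}\,dt\lesssim1+\sum_{k_0<j\le k}2^{4j/3}\tau_j .
$$

Since $K\lesssim1+D+N^{-4/3}A^2/(1+D)$, it follows that

$$
\int_{t_{k-1}}^{t_k}K\,dt\lesssim2^{-4k/3}+\sum_{k_0<j\le k}2^{-4(k-j)/3}\tau_j. \tag{4.8}
$$

On the other hand, Proposition 4.3 gives $2^{k-1}\lesssim2^{k/2}+k2^k\int_{t_{k-1}}^{t_k}K\,dt$. If $k_0$ is large enough, the left side of (4.8) is therefore at least $c/k$. Summing over $k$, we obtain

$$
\sum_{k_0<k\le k_1}\frac1k\lesssim1+\sum_j\tau_j\lesssim1 .
$$

The harmonic series diverges, so $k_1$ is bounded in terms of the data. Thus $\mathcal H$ and $E$ are bounded on the whole interval of existence.

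Lemma 3.1 now bounds $1/h$. Lemma 4.1, with a fixed $N$, and Gronwall's lemma bound $D$. This proves (1.2) on the interval of existence. By Proposition 5.2, the solution is unique and can be continued by time steps of a fixed length, so it exists on $[0,T]$. ∎

## 5. Appendix

On a rectangle, $H^1$ embeds in $L^\infty_xL^2_y$. For a function $a=a(x)$, this gives

$$
\|av\|\le C\|a\|\,\|v\|_{H^1},\qquad\|av\|_{H^1}\le C\|a\|_{H^1}\|v\|_{H^1}. \tag{5.1}
$$

In particular, flattening an $H^2$ graph preserves the spaces $H^1$ and $H^2$, as observed in [7].

### 5.1. Steady Stokes equations

We need a local form of the elliptic estimate of [7].

**Lemma 5.1.** *Let $\|k\|_{H^2(-1,1)}\le R$ and $\mathcal O_r=\{|x|<r,\ k(x)-r<y<k(x)\}$. Let $(U,\Pi)\in H^1(\mathcal O_1)\times L^2(\mathcal O_1)$, and put $F=-\nu\Delta U+\nabla\Pi$ and $U_\Gamma(x)=U(x,k(x))$. Then*

$$
\|\nabla^2U\|_{L^2(\mathcal O_{1/2})}+\|\nabla\Pi\|_{L^2(\mathcal O_{1/2})}\le C_R\big(\|\nabla U\|+\|F\|+\|\nabla\operatorname{div}U\|+\|U_\Gamma'\|_{H^{1/2}}\big)
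$$

*whenever the right side is finite.*

By rotation, dilation and covering, together with the interior estimate, the lemma applies to all the domains used in this paper.

*Proof.* Subtract constants from $U$ and $\Pi$, and then an $H^2$ lifting of $U_\Gamma$. By the Poincaré and Nečas inequalities, we may assume that $U_\Gamma=0$ and that $\|U\|_{H^1}+\|\Pi\|$ is controlled by the right side.

Near a boundary point, rotate so that the tangent is horizontal, and dilate a disc of radius $r$ to unit size. The new graph, still denoted by $k$, satisfies $\|k'\|_{H^1}\le C_Rr^{1/2}$. Flatten it by a vertical shear and multiply the unknowns by a cutoff. We obtain a Dirichlet problem on a fixed smooth domain, with controlled sources in $L^2\times H^1$. Its operator is the Stokes operator with $\partial_x$ replaced by $\partial_x-k'\partial_y$.

On a smooth bounded domain, the map $(U,\Pi)\mapsto(-\nu\Delta U+\nabla\Pi,\operatorname{div}U)$ is an isomorphism

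$$
H^1_0\times L^2/\mathbb R\to H^{-1}\times L^2_0\qquad\text{and}\qquad(H^2\cap H^1_0)\times H^1/\mathbb R\to L^2\times(H^1\cap L^2_0),
$$

where $L^2_0$ denotes functions of mean zero [9, Chapter I]. By (5.1), the perturbation is small in both settings when $r$ is small in terms of $R$. The perturbed operator is thus an isomorphism in both, which gives the regularity and the estimate. ∎

### 5.2. Local existence

**Proposition 5.2.** *Under the assumptions of Theorem 1.1, there is a strong solution on some interval $[0,T_1]$. The time $T_1>0$ depends only on the quantities listed in that theorem. Strong solutions are unique on any interval where they exist.*

*Proof.* Following [3], we linearize around the initial geometry. On $\mathbb T\times(0,1)$, set

$$
\nabla_h=\Big(\partial_x-\frac{zh_x}h\partial_z,\ \frac1h\partial_z\Big),\qquad\Delta_h=\nabla_h\cdot\nabla_h,
$$

$$
\mathsf B_hv=(hv_1,\ v_2-zh_xv_1),\qquad\phi_h(v,\pi)=(\pi-\nu\,n\cdot\nabla_hv_2)|_{z=1}.
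$$

Then $h\nabla_h\cdot v=\operatorname{div}(\mathsf B_hv)$.

Let $T_1\le\min(1,T)$. Let $\mathcal Y$ be the space of triples $(v,\pi,\zeta)$ on $(0,T_1)$ with

$$
v,\zeta\in L^2_tH^2\cap H^1_tL^2\cap C_tH^1,\qquad\pi\in L^2_tH^1,\qquad v|_{z=0}=0,\qquad v|_{z=1}=\zeta e_2 .
$$

It carries the sum of these norms.

*Step 1: the linear problem.* Consider

$$
\begin{aligned}
&v_t-\nu\Delta_{h_0}v+\nabla_{h_0}\pi=F_1,\qquad\operatorname{div}(\mathsf B_{h_0}v)=\operatorname{div}F_2,\\
&\zeta_t-\gamma\zeta_{xx}-\phi_{h_0}(v,\pi)=F_3,\qquad(v,\zeta)(0)=(\widehat u_0,h_1).
\end{aligned}\tag{5.2}
$$

Assume that $F_1,F_3\in L^2_tL^2$, $F_2\in H^1_tL^2\cap L^2_tH^1_0$, $\operatorname{div}F_2\in L^2_tH^1$ and $F_2(0)=0$. We claim that (5.2) has a unique solution in $\mathcal Y$, with a bound independent of $T_1$.

At each time, let $(U,\Pi)$ solve the steady Stokes problem in $\Omega_{h_0}$ with zero force, zero boundary values and the divergence prescribed in (5.2). Lemma 5.1 bounds it in $H^2\times H^1/\mathbb R$ by $\|\operatorname{div}F_2\|_{H^1}$. For $\varphi\in L^2$, let $\Pi_\varphi$ be the pressure of the solenoidal Dirichlet problem with force $\varphi$. Then

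$$
\int_{\Omega_{h_0}}U\cdot\varphi=\int_{\mathbb T\times(0,1)}F_2\cdot\nabla\widehat\Pi_\varphi .
$$

Hence $\|U\|\le C\|F_2\|$. It follows that $U\in H^1_tL^2$ and $U(0)=0$. Subtracting $(U,\Pi)$ reduces the claim to the case $F_2=0$.

In that case, (5.2) is the evolution associated with the closed symmetric form $\nu\int_{\Omega_{h_0}}|\nabla v|^2+\gamma\int\zeta_x^2$, defined on solenoidal $H^1$ pairs satisfying the boundary conditions. The spectral theorem gives a unique solution $(v,\zeta)\in H^1_tL^2\cap C_tH^1$.

At almost every time, de Rham's theorem gives a pressure in $L^2$, whose constant is fixed by the string equation. The traction belongs to $H^{-1/2}$, so $\zeta\in H^{3/2}$. Lemma 5.1 gives $(v,\pi)\in H^2\times H^1$. The traction then belongs to $L^2$, so $\zeta\in H^2$. Each step comes with the corresponding estimate, which proves the claim.

*Step 2: the fixed point.* Let $(v,\pi,\zeta)$ lie in the ball of radius $R$ in $\mathcal Y$ and have the prescribed initial values. Set $h=h_0+\int_0^t\zeta$. Then $\|h-h_0\|_{L^\infty_tH^2}\le RT_1^{1/2}$, so $h\ge\frac12\min h_0$ for small $T_1$. System (1.1) is (5.2) with

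$$
\begin{aligned}
F_1&=Pe_1+\nu(\Delta_h-\Delta_{h_0})v-(\nabla_h-\nabla_{h_0})\pi+\frac{z\zeta}hv_z-(v\cdot\nabla_h)v,\\
F_2&=v_1\,\big(h_0-h,\ -z(h_0-h)_x\big),\\
F_3&=b+\beta h_{xx}-\kappa(h-1)+(\phi_h-\phi_{h_0})(v,\pi).
\end{aligned}
$$

The field $F_2$ vanishes on the boundary and at $t=0$. Moreover,

$$
\operatorname{div}F_2=(h_0-h)\partial_xv_1-z(h_0-h)_x\partial_zv_1 .
$$

By (5.1), the terms containing $h-h_0$ gain a factor $T_1^{1/2}$. So do $\zeta v_z$, $\zeta v_1$, $\zeta_xv_1$, $h_{xx}$ and $h-1$, which are bounded in $L^\infty_tL^2$. The convection term gains $T_1^{1/4}$, since it is bounded by $C\|v\|_{H^1}^{3/2}\|v\|_{H^2}^{1/2}$. The same estimates apply to differences.

Apart from $Pe_1$ and $b$, the sources therefore have size and Lipschitz constant at most $C_RT_1^{1/4}$. Choosing $R$ large and then $T_1$ small, we obtain a contraction.

Two strong solutions with the same data lie in a common ball, so they agree for a short time. Restarting at the last time of agreement proves uniqueness. ∎
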